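# Field Dependence of the Specific Heat of Interacting Spin Waves in Random Heisenberg Ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low temperature specific heat $C(H)$ of ferromagnetic manganites falls with field by the amount calculated for free spin waves. We prove this behaviour for the interacting quantum Heisenberg ferromagnet in three dimensions, allowing both the spins and the exchange constants to be random. For all fields $g\mu_BH\ge T^{26/25}$ (in units of the exchange), $C$ and $\partial C/\partial H$ equal their spin wave values up to a relative error which vanishes uniformly as $T\to0$. In particular, $C$ is strictly decreasing in $H$. At fixed $H/T$ the correction to the spin wave value of $C$ is $O(T^{5/2-\eta})$ for every $\eta>0$. Without disorder it is $O(T^{4-\eta})$, and the exponent 4 is optimal. The proof does not reach $H=0$.

---

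The doped manganites R$_{1-x}$A$_x$MnO$_3$ are random alloys, and their ferromagnetic phases contain Mn ions of two valences. Roy, Mitchell, Potashnik and Schiffer [1] found that the low temperature specific heat of two such ferromagnets decreases with field, and they fitted the decrease with a gas of free magnons on a uniform lattice. They explained its sign by assuming that the magnetization is concave in temperature. The fit neglects the interaction between magnons and the bound on the number of spin deviations at a site, and it represents the disorder only through an effective stiffness.

The free magnon picture is due to Bloch [2]. Dyson [3] calculated that interactions first change the specific heat at order $T^4$, and effective field theory has extended his expansion in a field [4], but these calculations do not control the remainder rigorously. Correggi, Giuliani and Seiringer [5] proved the leading term of the zero-field free energy in three dimensions. Corresponding results are known in one dimension [6] and, uniformly in the field, in two [7]. Recent preprints [8] prove Bloch's law for the spontaneous magnetization, together with its first lattice correction.

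None of these theorems determines $C$ at a given temperature, or the sign of $\partial C/\partial H$. Those are second and third derivatives of the free energy, and convexity converts free energy asymptotics only into temperature averages of $C$. Here we control derivatives of every order. To our knowledge this is the first proof of the spin wave formula for $C(T,H)$, and of its decrease with field, in a three-dimensional Heisenberg ferromagnet of fixed spin, with or without disorder. The use of Lee–Yang zeros to obtain regularity in temperature goes back to Lebowitz and Penrose [9]. What is needed here is a quantitative version which survives as $T\to0$.

We consider spins of length $S_r\in\{\frac12,1,\dots,S_*\}$ on a periodic cubic lattice of $V=L^3$ sites. The exchange constants satisfy $0\le J_{rs}=J_{sr}\le J_*$, vanish for $|r-s|>R$, and are at least 1 between nearest neighbours. To describe disorder, let the sites carry independent, identically distributed labels, and let $S_r$ and $J_{r,r+u}$ be fixed functions of the labels within distance $R$ of $r$. This includes a random mixture of spins $2$ and $\frac32$ with valence-dependent exchange. We call the magnet *uniform* if $S_r=S$ and $J_{rs}=J(r-s)$.

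The Hamiltonian is $K+h\mathcal N$, where $h=g\mu_BH$ and

$$K=\sum_{\{r,s\}}J_{rs}\,(S_rS_s-\mathbf S_r\cdot\mathbf S_s),\qquad \mathcal N=\sum_r n_r,\qquad n_r=S_r-S_r^z .$$

We set $k_B=1$, $\beta=1/T$, $x=h/T$, $z=e^{-x}$ and $\xi=1/(1-z)$, so that $1\le\xi\le1+1/x$. With a bar for the disorder average, let

$$Z_L=\mathrm{Tr}\,z^{\mathcal N}e^{-\beta K},\qquad p_L=V^{-1}\,\overline{\ln Z_L},\qquad p=\lim_{L\to\infty}p_L .$$

The specific heat per site is $C=\beta^2(\partial^2p/\partial\beta^2)_h$. Below, $A$ and $c$ denote positive constants which may change from line to line. They depend on the model and on any fixed exponents or orders of differentiation, but not on $T$, $H$ or $L$.

The field dependence of $C$ is tied to the magnetization by the Maxwell relation

$$\left(\frac{\partial C}{\partial H}\right)_T=T\left(\frac{\partial^2M}{\partial T^2}\right)_H. \tag{1}$$

Thermodynamics does not fix the sign of either side. Indeed, at high temperature the field adds $\beta^2h^2\,\overline{S_r(S_r+1)}/3$ to $C$, even in a ferromagnet.

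At low temperature, spin wave theory replaces $K$ by free bosons whose one-particle Hamiltonian is $K_1$, the restriction of $K$ to $\mathcal N=1$. Let $\nu$ be the averaged density of states of $K_1$ per site as $L\to\infty$. The free bosons have $p_0=-\int\ln(1-ze^{-\beta\epsilon})\,d\nu(\epsilon)$ and

$$C_0=\int\Phi(x+\beta\epsilon)\,d\nu(\epsilon),\qquad \Phi(y)=\frac{y^2e^y}{(e^y-1)^2}. \tag{2}$$

Suppose that $\nu([0,\epsilon])\simeq\epsilon^{3/2}/(6\pi^2D^{3/2})$ at small $\epsilon$, as is true of every uniform magnet. Then Eq. (2) reduces at low $T$ to the expression fitted in Ref. [1],

$$C_0\simeq\frac{1}{4\pi^2}\Big(\frac TD\Big)^{3/2}\int_x^\infty\Phi(y)\sqrt{y-x}\;dy. \tag{3}$$

**Theorem.** *The function $p$ is infinitely differentiable for $T>0$ and $H>0$. For every $\eta>0$ and integer $j\ge0$, all sufficiently small $T$, and all $x\ge T^{1/25}$,*

$$\big|\partial_x^j(C-C_0)\big|\le A\,T^{5/2-\eta}\,\xi^{21+j}(1+x)^2e^{-2x}. \tag{4}$$

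*Consequently, uniformly in $x\ge T^{1/25}$,*

$$\frac{C}{C_0}=1+O(T^{1/10}),\qquad \frac{\partial C/\partial H}{\partial C_0/\partial H}=1+O(T^{1/10}), \tag{5}$$

*and both sides of Eq. (1) are strictly negative there. For a uniform magnet one also has*

$$\big|\partial_x^j(C-C_0)\big|\le A\,T^{4-\eta}\,\xi^{47+j}(1+x)^2e^{-2x}, \tag{6}$$

*while $\sup_{x\ge1}|C-C_0|$ is not $o(T^4)$.*

The proof has three parts. Lemma 1 gives crude bounds on all derivatives of $p$. Lemma 2 shows that $p-p_0$ itself is small. Interpolation between the two then shows that its derivatives are small.

We represent each spin as the symmetric subspace of $2S_r$ spin-$\frac12$ "slots". Then

$$S_rS_s-\mathbf S_r\cdot\mathbf S_s=\tfrac12\sum_{i,j}(1-\tau_{ij}),$$

where $\tau_{ij}$ exchanges a slot $i$ at $r$ with a slot $j$ at $s$. Each term $\frac12(1-\tau_{ij})$ is a projection which vanishes unless $i$ or $j$ is reversed. Hence $0\le K\le\kappa\mathcal N$ for a constant $\kappa$.

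We first study the expansion $p_L=\sum_{n\ge1}b_{n,L}(\beta)z^n$ in the magnon fugacity.

**Lemma 1.** *The limits $b_n=b_{n,\infty}$ exist. There is a constant $A_1$ such that, for $\beta\ge3$,*

$$|b_{n,L}-b_n|\le Ae^{-cL/\sqrt\beta}\qquad\text{if } L\ge L_n(\beta)=A_1n\sqrt\beta\,\ln(2n\beta). \tag{7}$$

*For every $m\ge0$, uniformly in $L\le\infty$,*

$$|(\beta\partial_\beta)^mb_{n,L}|\le A_m\,[n\ln(2n\beta)]^m. \tag{8}$$

*The same statements hold for the free bosons.*

*Proof.* The Lee–Yang theorem for Heisenberg ferromagnets [10] states that, for arbitrary spins, $J_{rs}\ge0$ and real $\beta>0$, all zeros of the polynomial $Z_L(z)$ lie on $|z|=1$. Its degree is at most $2S_*V$ and $Z_L(0)=1$. Therefore

$$|b_{n,L}(\beta)|\le2S_*/n\qquad(\beta>0). \tag{9}$$

The sector $\mathcal N=m$ has at most $V^m$ states, with energies in $[0,\kappa m]$. Expanding the logarithm produces $2^{n-1}$ products of sector partition functions at order $z^n$. Thus

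$$b_{n,L}(\beta)=\int_0^{\kappa n}e^{-\beta E}\,d\sigma_{n,L}(E),$$

where $\sigma_{n,L}$ is a signed measure of total variation at most $(2V)^n$. This formula also defines $b_{n,L}$ for complex $\beta$.

The moments of $\sigma_{n,L}$ are, up to signs, the derivatives of $b_{n,L}$ at $\beta=0$. Since $\ln Z_L$ is additive over disconnected sets of bonds, its term of order $\beta^m$ is a sum over connected sets of at most $m$ bonds. For $m\le cL$, such a set and the labels it depends on cannot wrap around the lattice. Hence $\sigma_{n,L}$ and $\sigma_{n,L'}$ have the same moments up to order $cL$ whenever $L'\ge L$.

We exploit this by Chebyshev approximation, as Carne did for random walks [11]. Take $|\beta|\ge1$ and $|\arg\beta|\le\pi/4$, and put $E=\kappa n(1-y)/2$ and $\alpha=|\beta|^{-1/2}$. On the ellipse $y=\cos(\theta+i\alpha)$,

$$\mathrm{Re}[\beta(y-1)]\le(\sqrt{\cosh2\alpha}-1)\,\mathrm{Re}\,\beta\le2,$$

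so $|e^{-\beta E}|\le e^{\kappa n}$ there. The Chebyshev coefficient of degree $m$ of $e^{-\beta E}$ is therefore at most $2e^{\kappa n-m\alpha}$ in modulus. The terms of degree at most $cL$ integrate to zero against $\sigma_{n,L}-\sigma_{n,L'}$. For $L\le L'\le2L$ this gives

$$|b_{n,L}-b_{n,L'}|\le A(16L^3)^n|\beta|^{1/2}\exp\!\big(\kappa n-cL|\beta|^{-1/2}\big).$$

If $A_1$ is large, the right side is at most $\exp(-cL|\beta|^{-1/2}/2)$ for $L\ge L_n(|\beta|)$. Summing over $L,2L,4L,\dots$ proves locally uniform convergence in the sector, and Eq. (7).

For $L\le L_n$ we have $|b_{n,L}|\le(2L_n^3)^n$, and larger $L$ can be compared with $L_n$. Throughout the sector, and for every $L$, it follows that

$$|b_{n,L}|\le e^{\Omega},\qquad \Omega=An\ln(2n|\beta|).$$

Now regard $b_{n,L}$ as a function of $t=\ln\beta$ on the disc $|t-t_0|\le\frac12$, with real $t_0\ge1$. It is bounded by $e^\Omega$ on the circle (we enlarge $A$ and evaluate $\Omega$ at $t_0$), and by $2S_*$ on the real diameter. In either half-disc, the harmonic measure of the arc is at most $A|\mathrm{Im}\,t|$ when $|t-t_0|\le\frac14$. The maximum principle for $\ln|b_{n,L}|$ then gives $|b_{n,L}|\le A$ for $|t-t_0|\le1/(4\Omega)$. Cauchy's estimate yields Eq. (8).

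The free coefficients are $(nV)^{-1}\overline{\mathrm{Tr}\,e^{-n\beta K_1}}$. They obey Eq. (9), and have a spectral representation with the same properties, so the same proof applies. $\square$

Summing Eq. (8) shows that $p_L$ converges with all its derivatives for $z<1$, and that

$$|\partial_t^i\partial_z^kp|+|\partial_t^i\partial_z^kp_0|\le A\,\xi^{i+k+1}\ln^i(\xi\beta). \tag{10}$$

In particular, $C$ is the limit of the finite-volume specific heats. Rescaling the exchange extends the argument to every $T>0$, which proves the smoothness assertion.

We next compare the spin system with free bosons. Put $\lambda=\ln\beta$, and write $X\lesssim Y$ for $X\le A\lambda^AY$.

**Lemma 2.** *For large $\beta$ and $\xi\le4\beta^{1/25}$,*

$$|p-p_0|\lesssim\xi^{19}\beta^{-5/2}. \tag{11}$$

*For a uniform magnet, $|p-p_0|\lesssim\xi^{45}\beta^{-4}$, and $p-p_0\ge c\beta^{-4}$ at $z=1/e$.*

*Proof.* Choose a lattice size, a number cutoff and an energy cutoff,

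$$L=\lceil\xi\lambda^4\sqrt\beta\rceil,\qquad N=\lceil\xi^4\lambda^{16}\rceil,\qquad\Lambda=N^2\lambda^2/\beta .$$

Then $L^{-2}\le\Lambda\ll1$ and $N^2/V\ll\Lambda$. Call an error *negligible* if it is smaller than every power of $1/\beta$. Using Eq. (7) for $n\le\xi\lambda^2$ and Eq. (9) for larger $n$, we see that $p_L-p$ is negligible. The same holds for the free bosons. It therefore suffices to compare $Z_L$ with the free partition function $Z_L^0$ for each realization of the disorder. Both are at least 1, so negligible errors in them are negligible in their logarithms.

*(i) States with many magnons.* We use the box argument of Ref. [5]. Cut the lattice into boxes $B$ with sides between $\ell$ and $2\ell$, and discard the nonnegative bonds between boxes. Let $S_B=\sum_{r\in B}S_r$. On states of total spin $S_B-m$,

$$\sum_{r\ne s\in B}(S_rS_s-\mathbf S_r\cdot\mathbf S_s)=m(2S_B+1-m)\ge c\,m\ell^3 .$$

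Write each exchange $\tau_{ij}$ as a product of nearest-neighbour exchanges along a coordinate path. The triangle and Schwarz inequalities give $1-\tau_{ij}\le A\ell\sum_{\rm path}(1-\tau)$. Each bond lies on at most $A\ell^4$ paths, so the left side of the display is at most $A\ell^5K_B$. Hence $K_B\ge cm/\ell^2$ on these states.

There are at most $(2S_B+1)|B|^m$ such states. Taking $\ell^2$ to be a small constant times $\beta/\lambda$, we obtain $\mathrm{Tr}\,e^{-\beta K_B}\le2(2S_B+1)$. Therefore

$$\ln\mathrm{Tr}\,e^{-\beta K}\le AV\beta^{-3/2}\lambda^{5/2}\le A\xi^3\lambda^{15}.$$

Since $z^N\le e^{-\xi^3\lambda^{16}}$, states with $\mathcal N>N$ contribute negligibly to $Z_L$. From now on the spin space is restricted to $\mathcal N\le N$.

*(ii) Close pairs of magnons.* Let $W=\sum_{|r-s|\le R}n_r(n_s-\delta_{rs})$, summed over ordered pairs. We claim that

$$W\le A(NK+N^2/V). \tag{12}$$

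A related estimate appears in Ref. [7].

A normalized $n$-magnon state is a function $\phi(Y)$ of the set $Y$ of reversed slots. For distinct slots put $f(i,j)^2=\sum_{Y\ni i,j}|\phi(Y)|^2$, with $f\ge0$. Then $\sum f^2=n(n-1)$, and $\langle W\rangle$ is the part of this sum coming from close pairs. For any exchange $\tau$, the triangle inequality gives

$$|f(\tau i,\tau j)-f(i,j)|^2\le\sum_{Y\ni i,j}|\phi(\tau Y)-\phi(Y)|^2 .$$

If $\tau Y\ne Y$, then $\tau$ moves fewer than $2n$ ordered pairs contained in $Y$. The sum of the left side over $i,j$ is thus at most $2n\|(1-\tau)\phi\|^2=4n\langle1-\tau\rangle$.

By slot symmetry, $f$ depends only on the two sites, with $f(r,r)$ defined when $S_r\ge1$. Summing over nearest-neighbour exchanges gives

$$\sum_r\sum_{|s-s'|=1}|f(r,s)-f(r,s')|^2\le An\langle K\rangle ,$$

where terms involving an undefined value are omitted.

Put $g(v)=[\sum_rf(r,r+v)^2]^{1/2}$ for $v\ne0$, and $g(0)=g(e_1)$. Then $\sum g^2\le2n^2$ and $\sum|\nabla g|^2\le An\langle K\rangle$. Here the edges at the origin are controlled by short paths around it. In three dimensions $V^{-1}\sum_{q\ne0}|q|^{-2}$ is bounded, so Fourier transformation gives

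$$g(v)^2\le2V^{-1}\sum g^2+A\sum|\nabla g|^2 .$$

This bounds the terms of $W$ with $r\ne s$. The terms with $r=s$ follow by comparing $f(r,r)$ with $f(r,r+e_1)$. This proves Eq. (12).

*(iii) The map to bosons.* We use the Dyson–Maleev representation [3], with boson operators $a_r$. Let $\Gamma$ send the boson occupation state $|m\rangle$ to the spin state with $n_r=m_r$, multiplied by

$$\prod_r\prod_{k=0}^{m_r-1}(1-k/2S_r)^{1/2},$$

and to zero if some $m_r>2S_r$. We use the symbols $n_r$, $\mathcal N$ and $W$ on both spaces. The spin matrix elements give

$$S_r^-\Gamma=\sqrt{2S_r}\,\Gamma a_r^\dagger,\qquad S_r^+\Gamma=\sqrt{2S_r}\,\Gamma\,(1-n_r/2S_r)\,a_r .$$

With $d_{rs}=a_r/\sqrt{S_r}-a_s/\sqrt{S_s}$, it follows that $K\Gamma=\Gamma(K_0+U)$, where

$$K_0=\sum_{\{r,s\}}J_{rs}S_rS_s\,d_{rs}^\dagger d_{rs},\qquad U=\tfrac12\sum_{\{r,s\}}J_{rs}\sqrt{S_rS_s}\;a_r^\dagger a_s^\dagger d_{rs}^2 . \tag{13}$$

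The operator $K_0$ is the second quantization of $K_1$. The operator $G=\Gamma^\dagger\Gamma$ is diagonal, lies between 0 and 1, and equals 1 unless some site is multiply occupied. Hence $1-G\le W$, and likewise $1-\Gamma\Gamma^\dagger\le W$.

The adjoint of the relation for $S_r^-$ gives $\sqrt2\,d_{rs}\Gamma^\dagger=\Gamma^\dagger O_{rs}$, with $O_{rs}=S_r^+/S_r-S_s^+/S_s$. Since $S_r^-S_r^+\le2S_rn_r$,

$$\tfrac12S_rS_s\,O_{rs}^\dagger O_{rs}\le S_rS_s-\mathbf S_r\cdot\mathbf S_s+n_rn_s .$$

Using $\|\Gamma\|\le1$, we conclude that

$$\Gamma K_0\Gamma^\dagger\le K+AW. \tag{14}$$

*(iv) Bosons of low energy.* Let $P$ project onto $\mathcal N\le N$, $K_0\le\Lambda$. Its range is preserved by every $a_r$.

The operator $K_1$ is unitarily equivalent to minus the generator of a reversible random walk, with bounded site weights and with nearest-neighbour conductances bounded below. Nash's inequality [12] therefore gives $e^{-tK_1}(r,r)\le A(t^{-3/2}+V^{-1})$. At $t=1/\Lambda$ this bounds the diagonal of the spectral projection onto $K_1\le\Lambda$ by $A\Lambda^{3/2}$. For a unit vector $\psi\in\mathrm{Ran}\,P$ we obtain $\|a_r\psi\|^2\le AN\Lambda^{3/2}$, and consequently

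$$PWP\le A\mu,\qquad \|d_{rs}\psi\|^2\le A\omega,\qquad\text{with }\mu=N^2\Lambda^{3/2},\quad\omega=N\Lambda^{3/2}.$$

For a uniform magnet we may take $\omega=\Lambda^{5/2}$ instead. In that case only the $O(V\Lambda^{3/2})$ plane waves with $\epsilon(q)\le\Lambda$ are occupied, and $|1-e^{iq\cdot(r-s)}|^2\le A\epsilon(q)$ on every bond. The Schwarz inequality then gives $\|d_{rs}\psi\|^2\le A\Lambda^{3/2}\langle K_0\rangle$.

In both cases $\sum J_{rs}\|d_{rs}^2\psi\|^2\le A\omega\sum J_{rs}\|d_{rs}\psi\|^2\le A\omega\Lambda$. By Eq. (13), for any boson vector $\chi$ and any $\psi\in\mathrm{Ran}\,P$,

$$|\langle\chi,U\psi\rangle|\le A(\omega\Lambda)^{1/2}\langle\chi,W\chi\rangle^{1/2}\|\psi\|. \tag{15}$$

Since $\mu\lesssim\xi^{20}\beta^{-3/2}\ll1$, we also have $\|\psi\|\le2\|\Gamma\psi\|$.

*(v) The remaining spin states.* Let $Q$ project onto $\Gamma\,\mathrm{Ran}\,P$, and let $\phi$ be a unit spin vector with $Q\phi=0$. Then $P\Gamma^\dagger\phi=0$, so Eq. (14) gives

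$$\Lambda(1-\langle W\rangle_\phi)\le\Lambda\|\Gamma^\dagger\phi\|^2\le\langle K+AW\rangle_\phi .$$

Inserting Eq. (12), and using $N^2/V\ll\Lambda$, we find

$$\langle K\rangle_\phi\ge c\Lambda/N,\qquad\langle W\rangle_\phi\le AN\langle K\rangle_\phi. \tag{16}$$

For $\psi\in\mathrm{Ran}\,P$ we have $\langle\phi,K\Gamma\psi\rangle=\langle\Gamma^\dagger\phi,U\psi\rangle$, because $K_0$ preserves $\mathrm{Ran}\,P$. By Eqs. (15) and (16), its modulus is at most $A(N\omega\Lambda)^{1/2}\langle K\rangle_\phi^{1/2}\|\Gamma\psi\|$. Completing the square gives

$$K\ge QKQ-\delta Q+\tfrac12(1-Q)K(1-Q),\qquad\delta=AN\omega\Lambda .$$

By Eq. (16), the last block contributes at most $(N+1)V^Ne^{-cN\lambda^2}$ to the partition function, which is negligible. Put $Z_Q=\mathrm{Tr}\,Qz^{\mathcal N}e^{-\beta QKQ}$. The min–max principle in each number sector gives, up to negligible terms,

$$Z_Q\le Z_L\le e^{\beta\delta}Z_Q. \tag{17}$$

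*(vi) Evaluation of $Z_Q$.* The map $\Gamma P$ is a bijection from $\mathrm{Ran}\,P$ to $\mathrm{Ran}\,Q$. Under it, $QKQ$ is similar to $K_0+w$, where

$$w=(PGP)^{-1}PGUP,\qquad\|w\|\le A(\mu\omega\Lambda)^{1/2}$$

by Eq. (15). Our choices of $N$ and $\Lambda$ give

$$\begin{aligned}\beta\|w\|&\lesssim\xi^{22}\beta^{-1},&\beta\delta&\lesssim\xi^{28}\beta^{-3/2}&&\text{in general},\\ \beta\|w\|&\lesssim\xi^{24}\beta^{-3/2},&\beta\delta&\lesssim\xi^{32}\beta^{-5/2}&&\text{for a uniform magnet}.\end{aligned}\tag{18}$$

All four quantities tend to zero for $\xi\le4\beta^{1/25}$.

Let $Z_P=\mathrm{Tr}\,Pz^{\mathcal N}e^{-\beta K_0}$, and expand $e^{-\beta(K_0+w)}$ in its time-ordered series. By Hölder's inequality for traces, the term of order $m$ contributes at most $Z_P(\beta\|w\|)^m/m!$ in modulus. Hence

$$Z_Q=Z_P-\beta\,\mathrm{Tr}\,wPz^{\mathcal N}e^{-\beta K_0}+O(\beta^2\|w\|^2)\,Z_P. \tag{19}$$

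The free states excluded by $P$ are negligible, even when weighted by $1+\mathcal N^2$. Indeed, their weighted sum is at most

$$A\xi^2\max\big(z^{N/4},e^{-\beta\Lambda/2}\big)\,\mathrm{Tr}\,z^{\mathcal N/2}e^{-\beta K_0/2},$$

and the heat kernel bound in (iv) shows that the last trace is at most $\exp(A\xi^3\lambda^{12})$.

Equations (17)–(19) now give $|\ln(Z_L/Z_L^0)|\lesssim\xi^{22}\beta^{-1}$. Dividing by $V\ge\xi^3\beta^{3/2}$ proves Eq. (11).

*(vii) The uniform magnet.* Here we keep the first-order term of Eq. (19). We first show that

$$\|w-PUP\|\le A\mu(\mu\omega\Lambda)^{1/2}\lesssim\xi^{44}\beta^{-4}. \tag{20}$$

Since $\|(PGP)^{-1}-1\|\le A\mu$, it is enough to bound $P(1-G)UP$. We have $a_ra_s(1-G)=(1-G_{rs})a_ra_s$, where $G_{rs}$ is $G$ evaluated after adding bosons at $r$ and $s$. The inequalities $0\le1-G_{rs}\le n_r+n_s+W$ give $\|P(1-G_{rs})P\|\le A\mu$. If $\chi,\psi\in\mathrm{Ran}\,P$, then $a_ra_s\chi$ and $d_{rs}^2\psi$ also lie in $\mathrm{Ran}\,P$. Repeating the derivation of Eq. (15) for $\langle\chi,(1-G)U\psi\rangle$ therefore gains a factor $A\mu$, which proves Eq. (20).

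Since $\|U\|\le An^2$ in the $n$-boson sector, the cutoff $P$ may be removed from the first-order term. Wick's theorem in the free Gibbs state gives

$$\frac{\langle U\rangle_0}{V}=-\frac12\sum_uJ(u)\gamma_u^2,\qquad\gamma_u=\frac1V\sum_q\frac{1-\cos q\cdot u}{e^{x+\beta\epsilon(q)}-1}.$$

Because $\epsilon(q)$ is comparable to $|q|^2$ and $L\gg\sqrt\beta$, we have $0\le\gamma_u\le A\beta^{-5/2}$ for $|u|\le R$. For the same reason $\gamma_{e_1}\ge c\beta^{-5/2}$ at $x=1$. Combining Eqs. (17)–(20) and dividing by $V$, we obtain

$$p-p_0=\frac\beta2\sum_uJ(u)\gamma_u^2+\rho_1+\rho_2,\qquad0\le\rho_1\lesssim\xi^{29}\beta^{-4},\qquad|\rho_2|\lesssim\xi^{45}\beta^{-9/2}.$$

This proves both assertions about the uniform magnet. $\square$

We can now prove the theorem. Put $F=p-p_0$, and fix $(t,z)$ with $x\ge T^{1/25}$, so that $\xi\le2\beta^{1/25}$. Lemma 2 applies throughout the square $[t,t+1/(2\xi)]\times[z,z+1/(2\xi)]$. Rescale this square to unit size. Then $|F|\le\Delta$ on it, where $\Delta\ge\beta^{-4}$ is the relevant bound of Lemma 2. By Eq. (10), $\|F\|_{C^m}\le A_m\xi\lambda^m$ for every $m$.

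On the unit square one has the interpolation inequality [13]

$$\|F\|_{C^k}\le A\,\|F\|_{C^0}^{1-k/m}\,\|F\|_{C^m}^{k/m}.$$

Undoing the rescaling, derivatives of order $k$ are at most $A\xi^k\Delta\,\lambda^k\beta^{5k/m}$. Taking $m$ large gives

$$|\partial_t^i\partial_z^kF|\le A\,\beta^{-5/2+\eta}\,\xi^{19+i+k}. \tag{21}$$

For a uniform magnet the right side may be replaced by $A\beta^{-4+\eta}\xi^{45+i+k}$.

The one-magnon sectors of the two models coincide, so $F$ and $\partial_zF$ vanish at $z=0$. By Taylor's formula for $z\le\frac12$, and directly for $z>\frac12$, the derivative $\partial_t^i\partial_x^kF$ obeys the same bounds with an additional factor $z^2$. At fixed $h$ we have $\beta\partial_\beta=\partial_t+x\partial_x$, and hence

$$C-C_0=\big(\partial_t^2-\partial_t+2x\,\partial_t\partial_x+x^2\partial_x^2\big)F .$$

Equations (4) and (6) follow.

To obtain Eq. (5) we need lower bounds on the free quantities. Min–max comparison of $K_1$ with the lattice Laplacian gives $c\epsilon^{3/2}\le\nu([0,\epsilon])\le A\epsilon^{3/2}$ for $\epsilon\le1$. For a sufficiently large constant $A_2$, therefore, $\nu([T,A_2T])\ge cT^{3/2}$. The function $\Phi$ is positive with $\Phi'<0$, and both $\Phi$ and $-\Phi'$ are at least $cy^2e^{-y}$ for $y\ge1$. Thus

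$$C_0\ge cT^{3/2}(1+x)^2e^{-x},\qquad-\partial_xC_0\ge cT^{3/2}(1+x)^2e^{-x}.$$

By Eq. (4), both relative errors in Eq. (5) are at most $AT^{1-\eta}\xi^{22}\le AT^{3/25-\eta}$. Choosing $\eta=1/50$ proves Eq. (5), and with it the sign of $\partial C/\partial H$.

Finally, at fixed $h>0$ both $F$ and $\partial_\beta F$ vanish as $\beta\to\infty$, so

$$F(\beta,h)=\int_\beta^\infty\frac{\beta'-\beta}{\beta'^2}\,(C-C_0)(\beta',h)\,d\beta'.$$

Take $h=1/\beta$, so that $x\ge1$ along the whole path of integration. If $C-C_0$ were $o(T^4)$ uniformly for $x\ge1$, this integral would be $o(\beta^{-4})$. For a uniform magnet that contradicts Lemma 2. This completes the proof of the theorem. $\square$

The theorem covers every fixed ratio $H/T>0$, and it allows this ratio to tend to zero or to infinity. When Eq. (3) applies, letting $x\to0$ within the permitted range recovers the familiar amplitude $C\simeq\frac{15}4\zeta(\frac52)(T/4\pi D)^{3/2}$. The theorem says nothing about $C$ for $g\mu_BH<T^{26/25}$, including $H=0$. We do not expect this threshold to be sharp, and a stronger version of Lemma 2 would lower it by the same interpolation. The constants have not been evaluated, so the result does not certify a numerical accuracy at the temperature used in Ref. [1]. Itinerant carriers and the antiferromagnetic compounds studied there lie outside the model.

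In conclusion, we have shown that the decrease of the low temperature specific heat with field, and its quantitative agreement with spin wave theory, hold in the interacting quantum Heisenberg ferromagnet for $g\mu_BH\ge T^{26/25}$. Both persist when the spins and exchange constants are random, provided the spin waves are those of the disordered lattice. In this range the concavity of $M(T)$ follows from the Hamiltonian and need not be assumed. For a uniform magnet, the correction to the spin wave specific heat has the exponent 4 predicted by Dyson.

---

[1] M. Roy, J. F. Mitchell, S. J. Potashnik and P. Schiffer, arXiv:cond-mat/0001089 (2000).

[2] F. Bloch, Z. Phys. **61**, 206 (1930).

[3] F. J. Dyson, Phys. Rev. **102**, 1217 and 1230 (1956); S. V. Maleev, Sov. Phys. JETP **6**, 776 (1958).

[4] C. P. Hofmann, arXiv:1103.4110 and arXiv:1510.08930.

[5] M. Correggi, A. Giuliani and R. Seiringer, Commun. Math. Phys. **339**, 279 (2015).

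[6] M. Napiórkowski and R. Seiringer, Lett. Math. Phys. **111**, 31 (2021).

[7] A. Klippel, arXiv:2608.25506 and arXiv:2610.10736 (2026).

[8] OpenAI, *Bloch's law for finite-range Heisenberg ferromagnets in three dimensions* and *The first lattice correction to Bloch's law*, preprints, github.com/openai/math (2026).

[9] J. L. Lebowitz and O. Penrose, Commun. Math. Phys. **11**, 99 (1968); see also J. Fröhlich and P.-F. Rodriguez, arXiv:1205.6643.

[10] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[11] T. K. Carne, Bull. Sci. Math. **109**, 399 (1985).

[12] J. Nash, Amer. J. Math. **80**, 931 (1958); E. A. Carlen, S. Kusuoka and D. W. Stroock, Ann. Inst. H. Poincaré Probab. Statist. **23**, 245 (1987).

[13] L. Nirenberg, Ann. Scuola Norm. Sup. Pisa **13**, 115 (1959).
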